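# Non-layered subgraphs of the hypercube of large girth: linear dimension and exponential order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behague, Leader, Morrison and Williams constructed subgraphs of the hypercube of girth at least $k$ that do not embed in a layer of any hypercube. Their examples have dimension and order $k^{\Theta(k)}$. They asked whether polynomial dimension is possible, and whether exponential or even polynomial order is possible. We show that the least dimension is $\Theta(k)$ and the least order is $2^{\Theta(k)}$. The upper bounds are attained by induced subgraphs of bounded degree. For any fixed $r$, these can be chosen not to embed even in $r$ consecutive layers. For the lower bounds, we prove that every bipartite graph with $N$ vertices and girth at least $100\log_2N$ is layered and has Turán density zero in the hypercube.

## 1. Introduction

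The *cube* on a finite ground set has the subsets of that set as its vertices. Its metric is $d(A,A')=|A\triangle A'|$, and two vertices are adjacent if they are at distance 1. We write $Q_n$ for the cube on $[n]=\{1,\dots,n\}$. A *layer* is the subgraph induced by the sets of two consecutive sizes.

An *embedding* is an injective graph homomorphism. A graph is *cubical* if it embeds in a cube, and *layered* if it embeds in a layer of a cube. For a cubical graph $G$, put
$$\operatorname{span}(G)=\min_f\Big(\max_v|f(v)|-\min_v|f(v)|\Big),$$
where $f$ ranges over all embeddings of $G$ in all cubes. Thus $G$ is layered exactly when $\operatorname{span}(G)\le1$.

The *Turán density* of $G$ is $\pi(G)=\lim_n\operatorname{ex}(Q_n,G)/|E(Q_n)|$, where $\operatorname{ex}(Q_n,G)$ is the largest number of edges in a $G$-free subgraph of $Q_n$. If $G$ is connected and $\operatorname{span}(G)>r$, then $\pi(G)\ge r/(r+1)$. To see this, delete the edges of every $(r+1)$st layer, choosing the residue class with the fewest edges.

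### Previous results

Axenovich, Martin and Winter [2] found a cubical non-layered graph of girth 8 and asked whether the girth can be arbitrarily large. Behague, Leader, Morrison and Williams [4] proved that it can, even for induced subgraphs of the cube. For girth $k$, their construction has dimension and order $k^{\Theta(k)}$, and its maximum degree grows with $k$. They asked two questions.

1. What dimension is needed? Is a polynomial in $k$ enough?
2. Can the number of vertices be exponential, or even polynomial, in $k$?

To my knowledge, their bounds have not been improved.

More recently, Axenovich and Pejic [3] constructed graphs of arbitrarily large girth whose Turán density is arbitrarily close to 1. Their graphs are subdivided expanders. They are layered, so they do not answer these questions.

We also use a theorem of Conlon. A *partite representation* of $G$ is an embedding in the layer of $(R-1)$-sets and $R$-sets, for some $R$, together with a partition of the ground set into $R$ classes such that every $R$-set in the image meets every class. Conlon [5] proved that a graph with a partite representation has $\pi(G)=0$.

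### New results

The first theorem strengthens both main theorems of [4].

**Theorem 1.** *For every integer $r\ge1$ there is a constant $C_r$ such that, for every integer $k\ge1$, there is a connected graph $G$ with the following properties:*

1. *$G$ is an induced subgraph of a cube of dimension at most $C_rk$;*
2. *$G$ has girth greater than $k$ and maximum degree at most $C_r$;*
3. *$\operatorname{span}(G)>r$.*

*In particular, $G$ is not layered and $\pi(G)\ge r/(r+1)$.*

If the subgraph need not be induced, we obtain a rigidity statement with explicit constants.

**Theorem 2.** *Let $m,k\ge1$ be integers, and put $\Delta=2^{16}m^2$ and $n=\Delta k$. Then $Q_n$ has a spanning subgraph $H$, of girth greater than $k$ and maximum degree at most $\Delta$, such that every embedding of $H$ in any cube maps more than a $1-1/m$ fraction of all the edges of $Q_n$ to edges. If $m\ge4$, then $H$ is not layered.*

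The third theorem shows that these constructions are optimal, up to a constant factor in the dimension and in the logarithm of the order. It does not assume that the graph is cubical.

**Theorem 3.** *Every bipartite graph with $N$ vertices and girth at least $100\log_2N$ has a partite representation. In particular, it is layered and has Turán density zero.*

Let $n(k)$ be the least dimension of a cube that contains a non-layered graph of girth at least $k$. Let $N(k)$ be the least order of a cubical non-layered graph of girth at least $k$. Theorems 1–3 immediately give the following answer to both questions of [4].

**Corollary 4.** *For every $k\ge1$,*
$$\frac{k}{100}<\log_2N(k)\le n(k)\le2^{20}k.$$
*The least dimension remains $\Theta(k)$, and the least order remains $2^{\Theta(k)}$, if the subgraph must be induced. The same holds if "non-layered" is replaced by "$\operatorname{span}(G)>r$" for a fixed $r\ge1$, or by "$\pi(G)\ge\alpha$" for a fixed $0<\alpha<1$.*

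### Methods and credit

Section 2 combines two known techniques. The first is Erdős's method of sampling edges and deleting short cycles [6], used in the spirit of the sparse incomparability lemma of Nešetřil and Rödl [9]. The second is the hashing of coordinates used in protocols for Hamming distance [8] and in adjacency labelling of cubes (see [7]). Hashing reduces maps into arbitrary cubes to maps into one fixed cube, which makes a union bound possible.

Section 3 borrows from [4] the use of trees of large degree to find unused directions.

Section 4 decomposes a graph using a generating function for non-backtracking walks. Counting such walks is a standard tool in girth problems [1]. We route long paths through fresh coordinates, as is done for subdivisions in [2].

Apart from Conlon's theorem and the Chernoff bound, the proofs are self-contained.

## 2. A sparse set of distance constraints forces almost all of them

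**Lemma 5.** *Let $t\ge1$ be an integer, let $B=2(t+1)^2$, and let $X$ be a finite set. Choose $\gamma:X\to[B]$ uniformly at random. For $A\subseteq X$, let $\Phi(A)$ be the set of elements of $[B]$ with an odd number of preimages in $A$. Then, for all $A,A'\subseteq X$:*

1. *$d(\Phi(A),\Phi(A'))\le d(A,A')$;*
2. *if $d(A,A')>t$, then $d(\Phi(A),\Phi(A'))>t$ with probability at least $1/2$.*

*Proof.* We have $\Phi(A)\triangle\Phi(A')=\Phi(A\triangle A')$, which gives the first statement.

For the second, write $A\triangle A'=\{z_1,\dots,z_\ell\}$, where $\ell\ge t+1$. Put $Y_i=|\Phi(\{z_1,\dots,z_i\})|$. Then $Y_i=Y_{i-1}\pm1$. Conditionally on the earlier choices, step $i$ is a decrease with probability $Y_{i-1}/B$.

If $Y_\ell\le t$, then one of the last $t+1$ steps is a decrease, and the last decrease starts from a value at most $t+1$. Any given step is a decrease from such a value with probability at most $(t+1)/B$. Hence $\Pr(Y_\ell\le t)\le(t+1)^2/B=1/2$. ∎

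Fix a finite set $U$, a nonempty set $\mathcal T\subseteq U\times U$ of *tests*, and an integer $t\ge1$. Call a vertex of $Q_n$ even or odd according to its size. We always write an edge of $Q_n$ as $xy$ with $x$ even and $y$ odd.

Let $F$ be any map from $V(Q_n)\times U$ to the vertices of any cube. We say that $F$ *passes* the pair $(xy,(u,v))\in E(Q_n)\times\mathcal T$ if
$$d\big(F(x,u),F(y,v)\big)\le t.$$
Otherwise $F$ *fails* this pair.

**Proposition 6.** *Let $m,k\ge1$ be integers, and put*
$$B=2(t+1)^2,\qquad\lambda=32mB|U|,\qquad\Delta=(\lambda|\mathcal T|)^2,\qquad n=\Delta k.$$
*There are a spanning subgraph $H$ of $Q_n$, of girth greater than $k$ and maximum degree at most $\Delta$, and a labelling $\tau:E(H)\to\mathcal T$ with the following property. Every map $F$ that passes $(e,\tau(e))$ for all $e\in E(H)$ fails fewer than $|E(Q_n)|/m$ pairs of $E(Q_n)\times\mathcal T$.*

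*Proof.* Put $s=|\mathcal T|$ and $p=\lambda/n\le1$. Form $S\subseteq E(Q_n)\times\mathcal T$ by including each pair independently with probability $p$. We regard $S$ as an edge-labelled multigraph on $V(Q_n)$.

*Step 1: maps into $Q_B$.* Call a map $g:V(Q_n)\times U\to V(Q_B)$ *bad* if it fails at least $|E(Q_n)|/(2m)$ pairs. For a fixed bad map, the number of members of $S$ that it fails is binomial, with mean
$$\mu\ge\frac\lambda n\cdot\frac{n2^{n-1}}{2m}=8B|U|2^n.$$
By the Chernoff bound, this number is at most $\mu/2$ with probability at most $\exp(-\mu/8)\le\exp(-B|U|2^n)$.

There are $2^{B|U|2^n}$ maps $g$, and $(2/\mathrm e)^{B|U|2^n}<1/2$. Since $\mu/2\ge4\cdot2^n$, the following holds with probability greater than $1/2$:
$$\text{every bad map fails more than }4\cdot2^n\text{ members of }S.\tag{1}$$

*Step 2: large degrees.* The degree $Y$ of a given vertex in $S$ is binomial with parameters $sn$ and $p$. So $\mathbb E[Y(Y-1)]\le(s\lambda)^2=\Delta$. When $Y>\Delta$ we have $Y\le Y(Y-1)/\Delta$, and therefore $\mathbb E[Y\mathbf 1_{Y>\Delta}]\le1$. Thus the expected number of members of $S$ incident with a vertex of degree greater than $\Delta$ is at most $2^n$.

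*Step 3: short cycles.* We count two parallel edges of $S$ as a cycle of length 2. All cycles of $S$ have even length.

The steps of a closed walk of length $2j$ in $Q_n$ can be paired so that paired steps change the same coordinate. So at most $(2j-1)!!\,n^j\le(jn)^j$ such walks start at a given vertex. Here $(2j-1)!!\le j^j$ by the AM–GM inequality.

A cycle of length $2j$ in $S$ consists of $2j$ distinct pairs lying over such a walk. For $2j\le k$, the expected number of these cycles is therefore at most
$$2^n(jn)^j(sp)^{2j}=2^n(j/k)^j\le2^{n-j}.$$
Hence the expected number of cycles of length at most $k$ is at most $2^n$.

*Step 4: deletion.* By Markov's inequality, the two counts in Steps 2 and 3 have sum at most $4\cdot2^n$ with probability at least $1/2$. Fix $S$ for which this and (1) both hold.

Delete all members of $S$ incident with a vertex of degree greater than $\Delta$, and one member of each cycle of length at most $k$. We may assume $k\ge2$ here: if $k=1$, the expected number of parallel pairs is at most $n2^{n-1}\binom s2p^2\le2^n$, so we can use that count in Step 3 and delete one edge from each parallel pair instead. What remains is a simple graph $H$ with a labelling $\tau$, and $H$ has the required girth and degrees. By (1), every bad map fails $(e,\tau(e))$ for some $e\in E(H)$.

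*Step 5: maps into arbitrary cubes.* Suppose that $F$ passes all the pairs $(e,\tau(e))$ but fails at least $|E(Q_n)|/m$ pairs. Apply Lemma 5 to the ground set of the target cube of $F$. The map $\Phi\circ F$ passes every pair that $F$ passes. By linearity of expectation, for some choice of $\gamma$ it also fails at least half of the pairs that $F$ fails. It is then a bad map that passes every $(e,\tau(e))$, contradicting Step 4. ∎

*Proof of Theorem 2.* Apply Proposition 6 with $|U|=|\mathcal T|=t=1$. Then $B=8$, $\lambda=256m$ and $\Delta=2^{16}m^2$.

An embedding $f$ of $H$ passes the unique test on every edge of $H$. So fewer than a $1/m$ fraction of the edges $xy$ of $Q_n$ have $d(f(x),f(y))>1$. Since $f$ is injective, all other edges of $Q_n$ are mapped to edges.

Suppose that $m\ge4$. In a uniformly random 4-cycle of $Q_n$, the expected number of edges not mapped to edges is less than 1. So $f$ maps some 4-cycle of $Q_n$ to a 4-cycle. A 4-cycle in a cube contains sets of three different sizes, so $f(V(H))$ is not contained in a layer. ∎

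## 3. Induced subgraphs: proof of Theorem 1

Fix $r\ge1$ and put
$$q=r+3,\qquad h=2q+1,\qquad M=h^22^{h+1}.$$

A *word* is a subset of $[h]\times[M]$ with at most one element in each *position* $i\in[h]$. A *full word* has the form $a=\{(i,a_i):i\in[h]\}$. For $I\subseteq[h]$, write $a_I=\{(i,a_i):i\in I\}$. We use two kinds of words.

- A *prefix* is a word $a_{[j]}$ with $0\le j\le h$. In the cube on $[h]\times[M]$, the prefixes induce a complete $M$-ary tree $T$ of depth $h$. Its root is $\varnothing$ and its leaves are the full words.
- A *hub* is a word $a_I$ with $I\in\mathcal I$, where $\mathcal I$ is the family of $q$-subsets of $\{2,\dots,h\}$. All hubs have size $q$, so no two are adjacent.

### 3.1. Distance constraints that force many layers

**Lemma 7.** *Let $\varphi$ be an embedding of $T$ in a cube, and let $\chi$ be any map from the hubs to the same cube. Suppose that*
$$d(\varphi(a),\chi(a_I))\le q+3$$
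*for every full word $a$ and every $I\in\mathcal I$. Then some hub $w$ satisfies $\big||\chi(w)|-|\varphi(\varnothing)|\big|\ge q-2$.*

*Proof.* Put $o=\varphi(\varnothing)$, and put $D(w)=\chi(w)\triangle o$ for each hub $w$. By the triangle inequality, $|D(w)|\le h+q+3\le2h$.

For a full word $a$ and $i\in[h]$, let $c_i(a)$ be the unique element of $\varphi(a_{[i-1]})\triangle\varphi(a_{[i]})$. Define
$$Z_i(a)=\{c_1(a),\dots,c_{i-1}(a)\}\cup\bigcup_{I\in\mathcal I,\ i\notin I}D(a_I).$$
Then $|Z_i(a)|\le h-1+2^{h-1}\cdot2h<M/h$.

Fix all entries of $a$ other than $a_i$. As $a_i$ varies, $Z_i(a)$ does not change, while $c_i(a)$ takes $M$ distinct values because $\varphi$ is injective. So a uniformly random full word satisfies $c_i(a)\in Z_i(a)$ with probability less than $1/h$. We may therefore fix $a$ such that $c_i:=c_i(a)\notin Z_i(a)$ for all $i\in[h]$.

The elements $c_1,\dots,c_h$ are distinct. Hence $\varphi(a)=o\triangle C$, where $C=\{c_1,\dots,c_h\}$. Among the $2q$ elements $c_2,\dots,c_h$, either at least $q$ lie in $o$ or at least $q$ lie outside $o$. So for some $I\in\mathcal I$, the set $C_I=\{c_i:i\in I\}$ satisfies
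$$|o\triangle C_I|=|o|\pm q.$$

By the choice of $a$, none of the $q+1$ elements of $C\setminus C_I$ belongs to $D(a_I)$. Therefore
$$q+3\ge d(\varphi(a),\chi(a_I))=|C\triangle D(a_I)|=q+1+|C_I\triangle D(a_I)|.$$
Thus $\chi(a_I)$ is within distance 2 of $o\triangle C_I$, and $w=a_I$ is as required. ∎

### 3.2. The construction

Apply Proposition 6 with $U$ the set of all words, $t=q+3$, $m=1$, and
$$\mathcal T=\{(a,a_I):a\text{ a full word},\ I\in\mathcal I\}.$$
We obtain $H\subseteq Q_n$ and $\tau$, where $n=\Delta k$ and $\Delta$ depends only on $r$.

For $x\subseteq[n]$, put
$$\hat x=\{(i,1):i\in x\}\cup\{(i,0):i\in[n]\setminus x\}.$$
For an edge $e=xy$ of $Q_n$, put $\hat e=\hat x\cap\hat y$. The sets $\hat x$ have size $n$, the sets $\hat e$ have size $n-1$, and all these sets are distinct. The only adjacencies among them join $\hat e$ to $\hat x$ and to $\hat y$, where $e=xy$.

Let $e\in E(H)$ have label $\tau(e)=(a,a_I)$. Define words
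$$a=w^e_0,\ w^e_1,\ \dots,\ w^e_{q+1}=a_I$$
by deleting the entries in positions outside $I$ one at a time, starting with position 1. For $j\ge1$, the word $w^e_j$ is nonempty and has no entry in position 1, so it is not a prefix. For $j\le q$, it has more than $q$ elements, so it is not a hub.

We work in the cube on the disjoint union of $[n]\times\{0,1\}$ and $[h]\times[M]$, and write its vertices as pairs of sets. Let $G^*$ be the subgraph **induced** by the following vertices:

- $(\hat x,w)$, where $x$ is even and $w$ is a prefix;
- $(\hat y,w)$, where $y$ is odd and $w$ is a hub;
- $(\hat e,w^e_j)$, where $e\in E(H)$ and $0\le j\le q+1$.

Two pairs are adjacent exactly when they agree in one entry and are adjacent in the other. By the observations above, $G^*$ consists of exactly the following parts:

- a copy of $T$ over each even vertex $x$;
- an independent set of hubs over each odd vertex $y$;
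- for each $e=xy\in E(H)$ with $\tau(e)=(a,a_I)$, a path $P_e$ of length $q+3$ from $(\hat x,a)$ to $(\hat y,a_I)$, whose interior vertices have degree 2.

**Dimension and degree.** The dimension is $2\Delta k+hM$, and the maximum degree is at most $\max(M,\Delta)+1$. So we may take $C_r=2\Delta+hM$.

**Girth.** The graph over each vertex of $Q_n$ is a forest. So every cycle of $G^*$ uses at least one path $P_e$. It traverses each path that it uses completely, and exactly once. The corresponding edges $e$ form a closed trail in $H$. Such a trail contains a cycle, so it has more than $k$ edges. Hence $G^*$ has girth greater than $k$.

**Span.** Let $f$ be an embedding of $G^*$ in a cube. Put $F(z,w)=f(\hat z,w)$ if $(\hat z,w)\in V(G^*)$, and $F(z,w)=\varnothing$ otherwise. The paths $P_e$ show that $F$ passes every pair $(e,\tau(e))$.

By Proposition 6, $F$ fails fewer than $|E(Q_n)|$ pairs. So there is an edge $xy$ of $Q_n$ at which $F$ passes every test. Apply Lemma 7 with $\varphi=F(x,\cdot)$ and $\chi=F(y,\cdot)$. It gives two vertices of $G^*$ whose images differ in size by at least $q-2=r+1$. Thus $\operatorname{span}(G^*)>r$.

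**Connectedness.** Suppose that every component of $G^*$ has span at most $r$. Embed the components accordingly, using disjoint ground sets. For each component, add one private nonempty set of new elements to all its images. Choose the sizes of these sets so that the least size of an image is the same for all components. This gives an embedding showing that $\operatorname{span}(G^*)\le r$, a contradiction.

So some component $G$ has span greater than $r$. It is still an induced subgraph, and it inherits the girth and degree bounds. This proves Theorem 1. ∎

## 4. The lower bound: proof of Theorem 3

We embed the graph in an infinite host $\Gamma$ whose finite subgraphs all have partite representations. In $\Gamma$, two vertices can be joined by a new path of any length of the right parity that exceeds their distance by at least 12. We then decompose the graph into paths, each of which is long enough when its turn comes.

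### 4.1. The host graph

A *point* is a sequence $(z_1,z_2,\dots)$ of non-negative integers with finitely many nonzero entries. A *line* is a sequence obtained from a point by replacing one entry with the symbol $*$. In the graph $\Gamma$, a point is adjacent to every line obtained from it in this way.

The graph $\Gamma$ is connected and bipartite, and all its degrees are infinite. We write $\operatorname{dist}$ for distance in $\Gamma$.

Given a finite subgraph of $\Gamma$, choose $R$ such that all its vertices are zero beyond position $R$. The map
$$z\mapsto\{(i,z_i):i\le R,\ z_i\ne *\}$$
is a partite representation, with one class for each $i\le R$. So it suffices to embed our graph in $\Gamma$.

**Lemma 8.** *Let $K$ be a finite disjoint union of paths and of even cycles of length at least 12. Fix a proper 2-colouring of $K$. Then $K$ has an embedding in $\Gamma$ that sends the first colour class to points and the second to lines, and whose image has all pairwise distances at most 8.*

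*Proof.* Let $\mathbf e_i$ denote the unit vectors. For $m\ge3$, consider the cyclic sequence of points
$$\mathbf e_1,\ \mathbf e_1+\mathbf e_2,\ \mathbf e_2,\ \mathbf e_2+\mathbf e_3,\ \dots,\ \mathbf e_m,\ \mathbf e_m+\mathbf e_1.$$
Consecutive points lie on a common line, and these lines are distinct. This gives a cycle of length $4m$. Replacing the first two points by the three points $\mathbf e_1,\ 2\mathbf e_1,\ 2\mathbf e_1+\mathbf e_2$ gives a cycle of length $4m+2$.

All vertices of these cycles are within distance 4 of the zero point, and none is the zero point. A path can be placed in a sufficiently long cycle with either colouring. Using disjoint sets of positions for different components makes their images disjoint. ∎

**Lemma 9.** *Let $x,y$ be distinct vertices of $\Gamma$, and let $Z\subseteq V(\Gamma)$ be finite. Suppose that $\ell\ge\operatorname{dist}(x,y)+12$ and $\ell\equiv\operatorname{dist}(x,y)\pmod 2$. Then $\Gamma$ contains an $x$–$y$ path of length $\ell$ with no interior vertex in $Z$.*

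*Proof.* First suppose that $x$ and $y$ are points, and let $P=v_0v_1\dots v_p$ be any $x$–$y$ path. Choose a position in which all vertices of $P$ and of $Z$ are zero. Write $v^c$ for $v$ with this entry replaced by $c$. Then
$$v_0,\ v_0^*,\ v_0^1,v_1^1,\dots,v_p^1,\ v_p^*,\ v_p$$
is a path of length $p+4$. If $p\ge4$, then
$$v_0,\ v_0^*,\ v_0^1,v_1^1,v_2^1,\ v_2^*,\ v_2^2,v_3^2,\dots,v_p^2,\ v_p^*,\ v_p$$
is a path of length $p+6$. The interiors of both paths avoid $Z$.

Start from a shortest path and apply the first operation once. Then apply either operation, one or more times. This produces every even length that is at least $\operatorname{dist}(x,y)+8$.

In general, let $\sigma\le2$ be the number of lines among $x,y$. Replace each of these lines by an adjacent point outside $Z$, so as to obtain two distinct points $x',y'$. Then $\operatorname{dist}(x',y')\le\operatorname{dist}(x,y)+\sigma$. So $\ell-\sigma$ is even and at least $\operatorname{dist}(x',y')+8$. Join $x'$ to $y'$ by a path of length $\ell-\sigma$ whose interior avoids $Z\cup\{x,y\}$, and extend it to $x$ and $y$. ∎

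### 4.2. A potential from non-backtracking walks

Let $G$ be bipartite, with $N$ vertices and girth $g\ge100\log_2N$. Deleting a vertex preserves this hypothesis. If $v$ has degree at most 1, then any embedding of $G-v$ in $\Gamma$ extends to $G$, because all degrees in $\Gamma$ are infinite. So we may assume that $G$ is nonempty and has minimum degree at least 2. Then $N\ge4$, and $g$ is even and at least 200.

A walk is *non-backtracking* if it never immediately reverses a step. Put $L=g/2-1$, so that $L\ge49\log_2N$. Two distinct non-backtracking walks of length at most $L$ cannot have the same start and the same end, since $G$ has no cycle of length at most $2L$. By cutting walks into pieces of length at most $L$, we see that the number of non-backtracking walks of length $p$ from a given vertex is at most
$$N^{\lceil p/L\rceil}\le N2^{p/49}.$$

Set $\theta=2^{-1/42}$. For adjacent vertices $u,v$, define
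$$\psi(u,v)=\sum_W\theta^{\,\operatorname{length}(W)},$$
where $W$ ranges over the non-backtracking walks whose first step goes from $u$ to $v$. This sum is positive, and it is finite by the preceding bound. Removing the first step gives
$$\psi(u,v)=\theta\Big(1+\sum_{w\sim v,\ w\ne u}\psi(v,w)\Big).\tag{2}$$
Define
$$\Psi(v)=1+\sum_{w\sim v}\psi(v,w),\qquad b(u,v)=21\log_2\frac{\psi(v,u)}{\psi(u,v)}.$$

At each vertex $v$, choose two neighbours $w$ with the largest values of $\psi(v,w)$, breaking ties arbitrarily. These are the *main* neighbours of $v$. Its other neighbours are *minor*.

**Lemma 10.** *Let $u$ and $w$ be distinct neighbours of $v$.*

- *(a) We have $b(u,v)=-b(v,u)$. If $b(u,v)>0$, then $\Psi(u)>\Psi(v)$.*
- *(b) We have $b(v,w)\ge b(u,v)-1$.*
- *(c) If $w$ is a minor neighbour of $v$, then $b(v,w)\ge20$ and $b(v,w)\ge b(u,v)+20$.*

*Proof.* (a) Antisymmetry is immediate. By (2), $\Psi(v)=\theta^{-1}\psi(u,v)+\psi(v,u)$. The same identity holds with $u$ and $v$ exchanged. Hence
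$$\Psi(u)-\Psi(v)=(\theta^{-1}-1)\big(\psi(v,u)-\psi(u,v)\big),$$
which has the same sign as $b(u,v)$.

(b) By (2), $\psi(u,v)\ge\theta\psi(v,w)$ and $\psi(w,v)\ge\theta\psi(v,u)$. Therefore
$$b(v,w)-b(u,v)=21\log_2\frac{\psi(w,v)\,\psi(u,v)}{\psi(v,u)\,\psi(v,w)}\ge21\log_2\theta^2=-1.$$

(c) Some main neighbour of $v$ is different from $u$. In the sum in (2), it contributes at least as much as $w$ does. So $\psi(u,v)\ge2\theta\psi(v,w)$, and the bound in (b) improves to $21\log_2(2\theta^2)=20$.

Both main neighbours of $v$ appear in the formula (2) for $\psi(w,v)$. So $\psi(w,v)\ge2\theta\psi(v,w)$, and $b(v,w)\ge21\log_2(2\theta)>20$. ∎

### 4.3. The decomposition

Let $G_0$ be the spanning subgraph of $G$ formed by the edges whose ends are main neighbours of each other. It has maximum degree at most 2. So its components are cycles and paths, where a single vertex counts as a path.

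Extend each path component $w_1\dots w_p$ to a walk $w_0w_1\dots w_pw_{p+1}$ in which $w_{i-1}$ and $w_{i+1}$ are the two main neighbours of $w_i$, for each $1\le i\le p$. Call this walk an *ear*. Its first and last edges are not in $G_0$. So $w_1$ is a minor neighbour of $w_0$, and $w_p$ is a minor neighbour of $w_{p+1}$.

By Lemma 10(a) and (c), two vertices cannot be minor neighbours of each other. Hence each edge outside $G_0$ occurs exactly once as the first or last edge of an ear.

For an ear as above, put
$$\ell=\lfloor b(w_0,w_1)\rfloor,\qquad\ell'=\lfloor b(w_{p+1},w_p)\rfloor.$$
Both numbers are at least 20, by Lemma 10(c). Lemma 10(b) gives
$$b(w_{i-1},w_i)\ge\ell-i+1\qquad(1\le i\le p+1).\tag{3}$$
The symmetric bound holds from the other end. Taking $i=p+1$ in (3), we obtain
$$\ell-p\le b(w_p,w_{p+1})\le-\ell',$$
so $p\ge\ell+\ell'$. We can therefore split the ear into two *ramps*,
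$$w_0w_1\dots w_\ell\qquad\text{and}\qquad w_{p+1}w_p\dots w_{p+1-\ell'},$$
and a *middle path* $w_\ell\dots w_{p+1-\ell'}$.

The first vertex of a ramp is its *top*, and the last is its *foot*. By (3) and Lemma 10(a), $\Psi$ strictly decreases along each ramp from top to foot. In particular, each ramp is a path.

Let $K$ be the union of the middle paths and the cycle components of $G_0$. The construction has the following properties.

- $K$ is a disjoint union of paths and of even cycles of length at least $g$.
- Every vertex of $G$ outside $K$ is an interior vertex of exactly one ramp. No vertex of $K$ is an interior vertex of a ramp.
- Every edge of $G$ outside $K$ belongs to exactly one ramp.
- The foot of every ramp lies in $K$.

### 4.4. The embedding

Fix a proper 2-colouring of $G$. We build an embedding $f$ of $G$ in $\Gamma$ that sends the first colour class to points and the second to lines.

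First embed $K$ using Lemma 8. Then embed the ramps one at a time, in non-increasing order of the value of $\Psi$ at their tops.

Consider the next ramp. Let $v$ be its top, $w$ its second vertex and $z$ its foot. Its length is $\ell=\lfloor b(v,w)\rfloor\ge20$. We claim that $f(v)$ has already been defined and that
$$\operatorname{dist}(f(v),f(z))\le\ell-12.\tag{4}$$

If $v\in V(K)$, then this distance is at most 8, and (4) holds.

Otherwise, $v=u_i$ is an interior vertex of a ramp $u_0u_1\dots u_{\ell_0}$. Since $\Psi(u_0)>\Psi(v)$, that ramp has already been embedded. Following it down to its foot, which lies in $K$, gives
$$\operatorname{dist}(f(v),f(z))\le(\ell_0-i)+8.$$
The vertex $u_{i-1}$ is a main neighbour of $v$, while $w$ is a minor neighbour. Lemma 10(c) and (3) now give
$$b(v,w)\ge b(u_{i-1},u_i)+20\ge(\ell_0-i)+21.$$
So $\ell\ge(\ell_0-i)+21$, and (4) follows.

The vertices $f(v)$ and $f(z)$ are distinct. Their distance has the same parity as $\ell$, because $f$ respects the colouring. By Lemma 9, they are joined by a path of length $\ell$ whose interior avoids all vertices used so far. Map the ramp onto this path. The extended map is injective and still respects the colouring.

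When all ramps have been treated, $f$ embeds $G$ in $\Gamma$. Hence $G$ has a partite representation. It is therefore layered, and $\pi(G)=0$ by Conlon's theorem. This proves Theorem 3. ∎

## 5. Remaining questions

The constants in Corollary 4 have not been optimised. It would be interesting to know whether $n(k)/k$ and $(\log_2N(k))/k$ converge.

Theorem 2 gives non-layered cubical graphs of arbitrarily large girth and maximum degree at most $2^{20}$. I do not know whether maximum degree 3 is possible.
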